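\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\ch{{\mathcal H}}
\def\cx{{\mathcal X}}
\def\ez{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Criteria for the John Property of Quasiminimal Sets in Metric Measure Spaces
\footnotetext{2020 {\it Mathematics Subject Classification:} 49Q20, 30L15, 46E36, 53C17
\endgraf {\it Key words and phrases:} quasiminimal set, John domain, Poincar\'e inequality, weak tangent, Carnot group, RCD space}}
\author{Claude}
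\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract}\quad
We characterize the doubling spaces with a Poincar\'e inequality in which quasiminimal sets satisfy the local John condition with uniform constants. This answers a question of Kinnunen, Korte, Lorent and Shanmugalingam. All Carnot groups and all finite dimensional RCD spaces meet the criterion, but in general even a perimeter minimizing domain need not be a local John domain.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

The geometry of quasiminimal boundaries in $\mathbb R^n$ was described by David and Semmes \cite{ds}; see \cite{ri,lt} for versions with a volume constraint or with many phases. Their study in metric measure spaces was begun by Kinnunen, Korte, Lorent and Shanmugalingam \cite{kkls}, on the basis of the theory of perimeter of Ambrosio \cite{a} and Miranda \cite{m}.

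We start with the setting. Write $\lip f(x)\equiv\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. By a {\it PI space} with constant $C_0$ we mean a complete geodesic space $(X,d)$ with $\diam X\ge1$ and a Borel measure $\mu$, positive and finite on balls, such that
\begin{equation}\label{e1.1}
\mu(2B)\le C_0\mu(B),\qquad \int_B|f-f_B|\,d\mu\le C_0r\int_B\lip f\,d\mu
\end{equation}
for all open balls $B$ of radius $r\le1$ and all Lipschitz $f$, where $f_B$ is the mean of $f$ over $B$. A complete doubling space with a weak $(1,1)$-Poincar\'e inequality, as in \cite{kkls}, takes this form after a bi-Lipschitz change of the metric \cite{hk}. Such a change affects only the constants in the definitions below.

For an open set $O$, let $|Du|(O)$ be the infimum of $\liminf_k\int_O\lip u_k\,d\mu$ over locally Lipschitz $u_k\to u$ in $L^1_{\rm loc}(O)$. If this set function is locally finite, it extends to a Radon measure. The perimeter measure of $E$ is $P_E\equiv|D\chi_E|$, and $P(E)\equi v P_E(X)$.

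\begin{defn}\label{d1.1}
Let $K\ge1$. A set $E$ of locally finite perimeter in an open set $\Omega$ is {\it $K$-quasiminimal in $\Omega$} if $P_E(O)\le KP_F(O)$ whenever $O$ is open and $E\triangle F\Subset O\Subset\Omega$.
\end{defn}

We always choose the representative for which $E\cap\Omega$ is the open set of all $x\in\Omega$ with $\mu(B(x,r)\setminus E)=0$ for some $r>0$; see Lemma \ref{l2.4}. Put $\delta_E(x)\equiv\dist(x,X\setminus E)$. A {\it $C$-John curve} in $E$ is a curve $\gamma:[0,\ell]\to E$, $\ell\ge0$, parametrized by arclength, with $\delta_E(\gamma(s))\ge s/C$ for all $s$. A bounded domain is a {\it John domain} if, for some $C$, all its points are joined to a fixed point by such curves. A domain $E$ is a {\it local John domain} if there are $C,r_0>0$ such that, for $z\in\partial E$ and $r<r_0$, every point of $E\cap B(z,r)$ is joined by a $C$-John curve to some $y\in B(z,Cr)$ with $\delta_E(y)\ge r/C$.

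David and Semmes \cite{ds} proved that quasiminimal sets in $\mathbb R^n$ satisfy the John condition. In PI spaces, density estimates, porosity and the codimension one regularity of the boundary were obtained in \cite{kkls}. The following question was left open there:
\begin{center}
{\it Is a domain with a quasiminimal boundary a local John domain?}
\end{center}
As explained in \cite{kkls}, the Euclidean proof approximates the boundary by hyperplanes, and these have no counterpart in a metric space. Such an approximation has since been found in the Heisenberg groups \cite{for}. To our knowledge, the question has remained open for Carnot groups of arbitrary step and for RCD spaces, as well as in general.

Our aim is to answer the question, and to identify the spaces in which the theorem of David and Semmes holds. Below, a {\it family} $\cx$ is a collection of PI spaces with a common constant $C_0$. It may consist of one space.

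\begin{defn}\label{d1.2}
A family $\cx$ has the {\it John property} if for every $K\ge1$ there is $C_J\ge1$ with the following property. If $X\in\cx$, $0<r\le1$, $E$ is $K$-quasiminimal in $B(x,r)$ and $x\in E$, then a $C_J$-John curve of length at most $r/2$ joins $x$ to a point $y$ with $\delta_E(y)\ge r/C_J$.
\end{defn}

This property also applies to $X\setminus\overline E$. It implies that a domain which is $K$-quasiminimal in all balls of some fixed radius is a local John domain.

To state the criterion, put $h(x,r)\equiv\mu(B(x,r))/r$. Let $\ch$ be the codimension one Hausdorff measure, obtained from coverings by small balls $B(x_i,r_i)$ and the sums $\sum_ih(x_i,r_i)$. Let $\partial^*U$ be the set of points at which both $U$ and its complement have positive upper density.

\begin{defn}\label{d1.3}
A PI space is {\it two-sided} if $\ch(\partial^*U_1\cap\partial^*U_2\cap\partial^*U_3)=0$ for any three disjoint sets of locally finite perimeter. A {\it weak tangent} of $\cx$ is a pointed measured Gromov--Hausdorff limit of spaces
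$$\big(X_j,\ d_j/r_j,\ \mu_j/\mu_j(B(x_j,r_j)),\ x_j\big),\qquad X_j\in\cx,\quad x_j\in X_j,\quad r_j\to0.$$
\end{defn}

Two-sidedness was introduced, in an equivalent form, by Bonicatto, Pasqualetto and Rajala \cite{bpr} in their work on indecomposable sets. Our main result is the following.

\begin{thm}\label{t1.1}
A family of PI spaces has the John property if and only if all its weak tangents are two-sided.
\end{thm}

The sufficiency rests on the idea that Zhou \cite[Theorem 1.1]{z}, building on \cite{bk,hkt}, used to pass from a Sobolev--Poincar\'e imbedding to linear local connectivity and then to the John condition. One tests the imbedding with truncated distance functions that live on a single component, at radii which successively halve the measure of that component. This bounds the measure from below, and so a long thin component cannot exist. Neither capacities nor flatness are needed.

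Here quasiminimality supplies the imbedding, but only for Lipschitz test functions, and these cannot tell apart two components that touch. We show that two-sidedness allows one to isolate a component after a blow-up. The argument is by compactness, so $C_J$ is not explicit. For the necessity, we construct quasiminimal sets that contain a small pocket with no wide exit.

The next result gives a negative answer to the question in its stated generality, even for $K=1$.

\begin{thm}\label{t1.2}
There are a compact Ahlfors $2$-regular PI space and a domain $E$ of finite perimeter in it such that $E$ is $1$-quasiminimal in a neighborhood of $\partial E$, but is not a local John domain.
\end{thm}

On the other hand, the answer is positive in two principal classes of PI spaces.

\begin{thm}\label{t1.3}
(i) Every Carnot group, with its sub-Riemannian distance and Haar measure, has the John property.

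(ii) For $\kappa\in\mathbb R$ and $1\le N<\infty$, the family of all ${\rm RCD}(\kappa,N)$ spaces of diameter at least $1$ has the John property.
\end{thm}

Leonardi and Rigot \cite{lr} showed that isoperimetric sets in Carnot groups exist and have Ahlfors regular boundaries. In the Heisenberg groups, they also showed that these sets support a relative isoperimetric inequality. John domains support that inequality \cite{hk}, so part (ii) below strengthens this conclusion and extends it to every step.

\begin{cor}\label{c1.1}
(i) Let $X$ have the John property, and let $E\subsetneq X$ be bounded and $K$-quasiminimal in all balls of some fixed radius. Then $E$ has finitely many components, and each is a John domain.

(ii) Every isoperimetric set in a Carnot group is a John domain.
\end{cor}

Section \ref{s2} collects the tools. Theorem \ref{t1.1} is proved in Section \ref{s3}, and the remaining results in Section \ref{s4}.

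\section{Preliminaries}\label{s2}

A PI space is proper. By the Lebesgue density theorem, its spheres are null sets, and $\lip f=0$ almost everywhere on each level set of a Lipschitz function $f$. We use freely the lower semicontinuity of $|Du|$ on open sets, the coarea formula, and the compactness in $L^1_{\rm loc}$ of bounded sequences in $BV$; see \cite{m}. The perimeter measure of the union, intersection, difference or symmetric difference of $U$ and $V$ is at most $P_U+P_V$. For bounded $u,v\in BV_{\rm loc}$ and Lipschitz $0\le f\le1$, the definition gives
\begin{equation}\label{e2.1}
|D(fu+(1-f)v)|\le f|Du|+(1-f)|Dv|+|u-v|(\lip f)\,\mu.
\end{equation}
For $B=B(x,r)$ with $r\le1$, \eqref{e1.1} gives
\begin{equation}\label{e2.2}
\min\{\mu(B\cap U),\,\mu(B\setminus U)\}\ls rP_U(B).
\end{equation}
By \cite{hk}, there is $q=q(C_0)>1$ such that, if $r\le1/8$ and $u$ vanishes outside $B$, then
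\begin{equation}\label{e2.3}
\Big(\frac1{\mu(B)}\int_B|u|^{q/(q-1)}\,d\mu\Big)^{1-1/q}\ls r\,\frac{|Du|(X)}{\mu(B)}.
\end{equation}

The following structure theorem is from \cite{a,amp}.

\begin{lem}\label{l2.1}
There is $\beta=\beta(C_0)>0$ such that every $U$ of locally finite perimeter satisfies $P_U\sim\ch|_{\partial^*U}$, and both $U$ and $X\setminus U$ have lower density at least $\beta$ at $\ch$-almost every point of $\partial^*U$.
\end{lem}

Next we express quasiminimality by two trace inequalities.

\begin{lem}\label{l2.2}
A set $E$ of locally finite perimeter in $\Omega$ is $K$-quasiminimal in $\Omega$ if and only if all Lipschitz $f\ge0$ with compact support in $\Omega$ satisfy
\begin{equation}\label{e2.4}
\int f\,dP_E\le K\min\Big\{\int_E\lip f\,d\mu,\ \int_{X\setminus E}\lip f\,d\mu\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be $K$-quasiminimal. For $s>\ez>0$, put $O\equiv\{f>s-\ez\}$ and $\eta\equiv\min\{1,(f-s)_+/\ez\}$. The sets $\{(1-\eta)\chi_E>\tau\}$, $0<\tau<1$, are competitors in $O$. The coarea formula and \eqref{e2.1} give
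$$P_E(\{f>s\})\le KP_E(\{|f-s|<\ez\})+\frac K\ez\int_{E\cap\{s\le f\le s+\ez\}}\lip f\,d\mu.$$
Integrate over $s>\ez$ and let $\ez\to0$. This yields one half of \eqref{e2.4}, and the other follows by taking complements.

Conversely, assume \eqref{e2.4} and let $E\triangle F\Subset O\Subset\Omega$. Choose locally Lipschitz $0\le f_k\le1$ with $f_k\to\chi_F$ and $\int_O\lip f_k\,d\mu\to P_F(O)$. Let $0\le\eta\le1$ be Lipschitz, compactly supported in $O$, and equal to $1$ near $\overline{E\triangle F}$. Apply \eqref{e2.4} to $\eta(1-f_k)$ on $E$ and to $\eta f_k$ on $X\setminus E$. The sum is
$$\int\eta\,dP_E\le K\int_O\lip f_k\,d\mu+K\int|f_k-\chi_E|\lip\eta\,d\mu.$$
The last integral tends to $0$. Letting $\eta\uparrow\chi_O$ gives $P_E(O)\le KP_F(O)$.
\end{proof}

For a given center $x$ and $0<a<b$, put
$$\zeta_{a,b}(y)\equiv\min\{1,\,(b-d(x,y))_+/(b-a)\}.$$
We use the halving argument of \cite{hkt,z} in the following form.

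\begin{lem}\label{l2.3}
Let $r\le1/8$, and let $\mu(W\cap B(x,t))>0$ for all $t>0$. Suppose that $W$ has finite perimeter near $\overline B(x,r)$ and that
\begin{equation}\label{e2.5}
\int\zeta_{a,b}\,dP_W\le \frac{K}{b-a}\,\mu(W\cap B(x,b))\qquad\text{for }0<a<b\le r.
\end{equation}
Then $\mu(W\cap B(x,r))\ge c\mu(B(x,r))$, where $c=c(C_0,K)>0$.
\end{lem}

\begin{proof}
The function $m(t)\equiv\mu(W\cap B(x,t))/\mu(B(x,r))$ is positive and continuous, and $m(0+)=0$. Choose $r=b_0>b_1>\cdots$ with $m(b_k)=2^{-k}m(r)$. Then $b_k\to0$. Apply \eqref{e2.3} to $\zeta_{b_{k+1},b_k}\chi_W$. By \eqref{e2.1} and \eqref{e2.5},
$$m(b_{k+1})^{1-1/q}\ls\frac{r\,m(b_k)}{b_k-b_{k+1}}.$$
Thus $b_k-b_{k+1}\ls r[2^{-k}m(r)]^{1/q}$. Summing over $k$ gives $m(r)\gs1$.
\end{proof}

The next two lemmas are essentially contained in \cite{kkls}. We include their short proofs.

\begin{lem}\label{l2.4}
A $K$-quasiminimal set $E$ in $\Omega$ has the open representative described in Section \ref{s1}. If $B=B(y,r)$, $2B\subset\Omega$ and $r\le1/8$, then $P_E(B)\ls h(y,r)$. If also $y\in\partial E$, then
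$$\mu(B\cap E)\sim\mu(B\setminus E)\sim\mu(B),\qquad P_E(B)\sim h(y,r).$$
The constants depend only on $C_0$ and $K$.
\end{lem}

\begin{proof}
The upper bound is \eqref{e2.4} with $f=\zeta_{r,3r/2}$. Let $S$ be the set of $y\in\Omega$ such that every ball centered at $y$ meets both $E$ and $X\setminus E$ in positive measure. At these points Lemmas \ref{l2.2} and \ref{l2.3} give the density bounds, and \eqref{e2.2} gives the lower bound for $P_E(B)$. In particular $\mu(S)=0$. The set $\Omega\setminus S$ splits into two open sets, contained up to null sets in $E$ and in $X\setminus E$. The first is the required representative, and its boundary in $\Omega$ is $S$.
\end{proof}

Write $A^t$ for the open $t$-neighborhood of $A$.

\begin{lem}\label{l2.5}
Let $S$ be closed, $0<t_0\le1$, and let $\sigma$ be a Radon measure. Suppose that, for $t\le t_0$, $\sigma(B(y,t))\ls h(y,t)$ for all $y$, and $\sigma(B(y,t))\gs h(y,t)$ for $y\in S$. Then

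(i) $\mu(A^{\lambda t})\le C(\lambda)\,t\,\sigma(A^t)$ for $A\subset S$, $\lambda\ge1$ and $t\le t_0$;

(ii) $\mu(S^t\cap B(z,R))\ls(t/R)\,\mu(B(z,R))$ for $t\le R\le t_0/3$;

(iii) $P_W\ls\sigma$ for every open $W$ with $\partial W\subset S$.
\end{lem}

\begin{proof}
For (i), sum the lower bound over a maximal $2t$-separated subset of $A$ and use doubling. For (ii), take $A=S\cap B(z,2R)$. For (iii), approximate $\chi_W$ by $\min\{1,\delta_W/t\}$. By (i), this gives $P_W(O)\ls\sigma(\overline O)$ for bounded open $O$, which suffices.
\end{proof}

We now turn to weak tangents. Every sequence as in Definition \ref{d1.3} has a convergent subsequence. The limit $(Y,d,\mu,x)$ is geodesic and unbounded, and satisfies \eqref{e1.1} for all radii with a constant depending only on $C_0$; see \cite{ke,hk}. Hence the results above hold in $Y$ without restrictions on the radii.

From now on $X_j$ and $\mu_j$ denote the rescaled spaces and measures. We regard $X_j$ and $Y$ as subsets of one proper metric space $Z$, so that $X_j\to Y$ in the sense of Kuratowski, $x_j\to x$ and $\mu_j\rightharpoonup\mu$. For a Lipschitz $f$ on $Z$, let $\Lip f(z)$ be the limit as $r\to0$ of the Lipschitz constant of $f$ on the ball $B(z,r)$ of $Z$. This function is upper semicontinuous and dominates $\lip f$ on every subspace.

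For $U^j\subset X_j$ and $U\subset Y$, write $U^j\to U$ if $\chi_{U^j}\mu_j\rightharpoonup\chi_U\mu$. Then $|\chi_{U^j}-g|\mu_j\rightharpoonup|\chi_U-g|\mu$ for every continuous $0\le g\le1$. Approximating $\chi_U$ by such $g$, we see that this convergence is preserved by Boolean operations.

\begin{lem}\label{l2.6}
(i) If $\sup_jP(U^j)<\infty$, then along a subsequence $U^j\to U$ and $P_{U^j}\rightharpoonup\lambda$, where $P_U\ls\lambda$.

(ii) Every bounded $U\subset Y$ of finite perimeter is the limit of sets $U^j\subset X_j$ with $\sup_jP(U^j)<\infty$.
\end{lem}

\begin{proof}
For small $s>0$, take a maximal $s$-separated set $\{z_k\}$ in $Y$ and the balls $B_k\equiv B(z_k,s)$ of $Z$. There are $(C/s)$-Lipschitz functions $\varphi_k\ge0$ on $Z$, vanishing outside $3B_k$, whose sum is at most $1$ and equals $1$ on $\bigcup_k2B_k$. For $0\le u\le1$ on $Y$, let $g_s\equiv\sum_ku_{B_k}\varphi_k$. Then $g_s\to u$ in $L^1_{\rm loc}(\mu)$ as $s\to0$, and on $2B_k$,
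\begin{equation}\label{e2.6}
\Lip g_s\ls s^{-1}\max\{|u_{B_l}-u_{B_k}|:\ d(z_l,z_k)\le5s\}.
\end{equation}

(i) Pass to a subsequence with $\chi_{U^j}\mu_j\rightharpoonup u\mu$ and $P_{U^j}\rightharpoonup\lambda$. Using \eqref{e2.2} in $X_j$ and letting $j\to\infty$, we get, for $d(z_l,z_k)\le5s$,
$$u_{B_k}(1-u_{B_k})+|u_{B_l}-u_{B_k}|\ls s\lambda(8B_k)/\mu(B_k).$$
Jensen's inequality and summation give $\int u(1-u)\,d\mu\ls s\lambda(Z)$ for all small $s$. Thus $u=\chi_U$ for some $U$. By \eqref{e2.6}, $\int_O\lip g_s\,d\mu\ls\lambda(O^{9s})$ for open $O$, and hence $P_U\ls\lambda$.

(ii) Take $u=\chi_U$. By \eqref{e2.2} and \eqref{e2.6}, $\limsup_j\int\Lip g_s\,d\mu_j\le\int\Lip g_s\,d\mu\ls P(U)$. Let $s_j\to0$ slowly and put $U^j\equiv X_j\cap\{g_{s_j}>\tau_j\}$, with $\tau_j\in(1/3,2/3)$ chosen by the coarea formula. Since $|\chi_{U^j}-g_{s_j}|\le3g_{s_j}(1-g_{s_j})$ on $X_j$, these sets converge to $U$.
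\end{proof}

We close with our conventions. The letters $C$ and $c$ stand for positive constants that may change at each occurrence. We write $A\ls B$ for $A\le CB$, and $A\sim B$ if also $B\ls A$. All sets are Borel, and $\lambda\wedge\lambda'$ is the minimum of two measures.

\section{Proof of Theorem \ref{t1.1}}\label{s3}

\begin{proof}[Proof of the sufficiency]
Assume that all weak tangents of $\cx$ are two-sided, and fix $K$. We claim that there is $L\ge2$ with the following property:

\smallskip
{\it If $x\in E$, $\rho\equiv\delta_E(x)\le1/L$ and $E$ is $K$-quasiminimal in $B(x,L\rho)$, then $x$ is joined to a point $x'$ with $\delta_E(x')=2\rho$ by a curve of length at most $L\rho/4$ on which $\delta_E\ge\rho/L$.}
\smallskip

The claim implies the John property. Indeed, let $E,x,r$ be as in Definition \ref{d1.2} and put $\rho_k\equiv2^k\delta_E(x)$. Starting from $x$, apply the claim repeatedly as long as $L\rho_k\le r/2$. The point at depth $\rho_k$ is reached after length at most $L\rho_k/4$, so all the balls used lie in $B(x,r)$. The resulting curve has length at most $r/4$ and ends at depth greater than $r/(2L)$. On the piece that starts at depth $\rho_k$, the arclength parameter is at most $L\rho_k/2$ and $\delta_E\ge\rho_k/L$. So $C_J=L^2$ works.

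Suppose that the claim fails for $L=j$, $j=2,3,\dots$, with data $X_j,E_j,x_j$ and $\rho_j\le1/j$. Rescale so that $\rho_j=1$ and $\mu_j(B(x_j,1))=1$. We reach a contradiction in three steps, with constants depending only on $C_0$ and $K$.

{\it Step 1. The limit.} Along a subsequence, $X_j$ converges to a weak tangent $Y$, $x_j\to x$ and $P_{E_j}\rightharpoonup\sigma$. We may also assume that $\overline{E_j}$ and $X_j\setminus E_j$ have Kuratowski limits $F^+$ and $F^-$. Put
$$E\equiv Y\setminus F^-,\qquad E'\equiv Y\setminus F^+,\qquad S\equiv F^+\cap F^-.$$
These sets partition $Y$. Since the spaces are geodesic, $S$ is the Kuratowski limit of $\partial E_j$, and $\delta_E=\dist(\cdot,S)$ on $E$. Also $\delta_E(x)=1$.

By Lemma \ref{l2.4}, $\sigma$ is supported in $S$ and satisfies the hypotheses of Lemma \ref{l2.5} at all scales. In particular $\mu(S)=0$, so $E_j\to E$. Hence both $E$ and $E'$ fill a fixed proportion of every ball centered on $S$. Passing to the limit in \eqref{e2.4}, we obtain
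\begin{equation}\label{e3.1}
\int f\,d\sigma\le K\int_E\Lip f\,d\mu
\end{equation}
for all compactly supported Lipschitz $f\ge0$ on $Z$.

Let $W$ be the component of the open set $E$ that contains $x$. Then
\begin{equation}\label{e3.2}
\delta_E\le2\quad\text{on }W.
\end{equation}
Otherwise a path on which $\delta_E\ge\ez>0$ joins $x$ to a point with $\delta_E>2$. Choose finitely many consecutive points on it, with steps less than $\ez/4$. Approximate them by points of $X_j$, starting with $x_j$, and join these by geodesics. For large $j$ we get curves of bounded length on which $\delta_{E_j}\ge\ez/2$ and which reach depth $2$. This contradicts the choice of $E_j$.

{\it Step 2. Isolating $W$.} We show that all compactly supported Lipschitz $\zeta\ge0$ on $Z$ satisfy
\begin{equation}\label{e3.3}
\int\zeta\,dP_W\ls\int_W\Lip\zeta\,d\mu.
\end{equation}
Put $W'\equiv E\setminus W$. By Lemma \ref{l2.5}(iii), the disjoint open sets $W,W',E'$ have locally finite perimeter, and $P_W\ls\sigma$. We have $S=\partial^*E'$, and $\sigma\ll\ch$ by the upper bound on $\sigma$. Since $Y$ is two-sided,
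\begin{equation}\label{e3.4}
\text{at $\sigma$-almost every point, $W$ or $W'$ has density zero.}
\end{equation}

For $0<t<1$, define on $Z$
$$\alpha_t\equiv\dist(\cdot,W\cap\{\delta_E\ge t\}),\qquad \alpha'_t\equiv\dist(\cdot,W'\cap\{\delta_E\ge t\}),$$
and $u_t\equiv\min\{1,(\alpha'_t-\alpha_t)_+/t\}$, where $\dist(\cdot,\emptyset)=\infty$. Then $u_t$ is $(2/t)$-Lipschitz, and $u_t\to\chi_W$ on $E$ as $t\to0$.

By the density bound for $E$ and Lemma \ref{l2.5}(ii), every ball $B(y,R)$ with $y\in S$ contains a point with $\delta_E\gs R$. Thus there is a constant $C_1$ such that
\begin{equation}\label{e3.5}
\min\{\alpha_t,\alpha'_t\}\le C_1t\quad\text{on }E\cup S.
\end{equation}
Each point of $W\cap\{\delta_E\ge t\}$ is the center of a ball of radius $t$ contained in $W$. So, by doubling, $\alpha_t(y)/t\to\infty$ if $W$ has density zero at $y$. The same holds for $\alpha'_t$ and $W'$. Therefore \eqref{e3.4} shows that $\sigma$-almost every point lies outside
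$$T_t\equiv\{y\in S:\ \max\{\alpha_t(y),\alpha'_t(y)\}\le(2C_1+3)t\}$$
for all small $t$. Together with \eqref{e3.5}, it also shows that $u_t\to1$ at $\sigma$-almost every point of $\partial^*W$.

Suppose that $z\in E$ and $\Lip u_t(z)\ne0$. Then $0\le\alpha'_t(z)-\alpha_t(z)\le t$, so both distances are at most $(C_1+1)t$ by \eqref{e3.5}. A geodesic from $W$ to $W'$ meets $S$. Hence $z$ is within $(C_1+1)t$ of a point $y\in S$, and $S\cap B(y,t)\subset T_t$. Apply Lemma \ref{l2.5}(i) to the set of these $y$. For fixed $R$ and $t\to0$, dominated convergence gives
$$\int_{E\cap B(x,R)}\Lip u_t\,d\mu\ls\sigma(T_t\cap B(x,R+1))\to0.$$
Now take $f=\zeta u_t$ in \eqref{e3.1} and let $t\to0$. By Fatou's lemma,
$$\int_{\partial^*W}\zeta\,d\sigma\le K\int_W\Lip\zeta\,d\mu.$$
Since $P_W\ls\sigma$ and $P_W$ is concentrated on $\partial^*W$, this proves \eqref{e3.3}.

{\it Step 3. The measure of $W$.} By \eqref{e3.3}, Lemma \ref{l2.3} applies to $W$ at every radius. On the other hand, \eqref{e3.2} gives $W\subset S^3$. So Lemma \ref{l2.5}(ii) yields, for $R\ge3$,
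$$\mu(B(x,R))\ls\mu(W\cap B(x,R))\ls R^{-1}\mu(B(x,R)).$$
This is impossible for large $R$. The claim, and with it the sufficiency, follows.
\end{proof}

\begin{proof}[Proof of the necessity]
Call a partition $(V_1,V_2,V_3)$ of a PI space into sets of finite perimeter {\it $\Lambda$-regular}, where $\Lambda\ge1$, if all compactly supported Lipschitz $\phi\ge0$ satisfy
\begin{equation}\label{e3.6}
\int\phi\,dP_{V_i}\le5\int_{V_i}(\lip\phi+\Lambda\phi)\,d\mu,\qquad i=1,2,3.
\end{equation}
We need two lemmas, which are proved at the end of this section.

\begin{lem}\label{l3.1}
Let $X_j\to Y$, where the weak tangent $Y$ is not two-sided. Then there are $\Lambda\ge1$ and, along a subsequence, $\Lambda$-regular partitions $(V^j_1,V^j_2,V^j_3)$ of $X_j$ with uniformly bounded perimeters, such that $V^j_i\to V_i$ and $T\equiv\bigcap_i\partial^*V_i$ satisfies $\ch(T)>0$.
\end{lem}

\begin{lem}\label{l3.2}
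For $c_0>0$ there is $M_0=M_0(C_0,c_0)\ge8$ with the following property. Let $(V_1,V_2,V_3)$ be a $\Lambda$-regular partition, $M\ge M_0$, $B=B(y,t)$ with $t\le1/(M\Lambda)$, and $h=h(y,t)$. If $P_{V_1}(B)\ge c_0h$, then there are $G\subset V_1$ and $i\in\{2,3\}$ such that

(a) $V_i\cup G$ is $(20M+1)$-quasiminimal in every ball of radius $r_1\equiv c/(M\Lambda)$;

(b) $\mu(G\cap2B)\ge c\mu(B)$ and $\mu(G)\le Ch/M$;

(c) $P(G)\le P(V_1)+Ch$, and $P_G(O)\le P_{V_1}(O)+Ch/M$ for every open $O$ disjoint from $3B$.

\noindent Here $c\le1$ and $C$ depend only on $C_0$ and $c_0$.
\end{lem}

Suppose that $\cx$ has the John property and that a weak tangent $Y$ is not two-sided. Apply Lemma \ref{l3.1}. We may assume that $P_{V_1^j}$ converges weakly to a finite measure $\sigma$. Fix $y\in T$ at which each $V_i$ has lower density at least $\beta$ and
\begin{equation}\label{e3.7}
P_{V_1}(B(y,\tau)\setminus T)=o(h(y,\tau))\quad\text{as }\tau\to0.
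\end{equation}
Here $\ch$-almost every $y\in T$ will do, by Lemma \ref{l2.1} and the $5r$-covering lemma, since the finite measure in \eqref{e3.7} vanishes on $T$. By \eqref{e2.2} and Lemma \ref{l2.1},
\begin{equation}\label{e3.8}
h_0\equiv\limsup_{\tau\to0}h(y,\tau)\ls P_{V_1}(\{y\})\ls\ch(\{y\})\le\liminf_{\tau\to0}h(y,\tau).
\end{equation}
In particular $h_0<\infty$.

Choose $y_j\in X_j$ with $y_j\to y$. By \eqref{e2.2}, there is $c_0=c_0(C_0)$ such that $B(y_j,t)$ satisfies the perimeter hypothesis of Lemma \ref{l3.2} if $t$ is small and $j$ is large, depending on $t$. Fix $M\ge M_0$, and let $C_J$ correspond to $K=20M+1$. Fix $r\le r_1$, to be specified below, and let $t$ be much smaller than $r$. Lemma \ref{l3.2} gives sets $G^j\subset V^j_1$. By symmetry and passage to a subsequence, we may suppose that $E_j\equiv V_2^j\cup G^j$ is the quasiminimal set in (a). By Lemma \ref{l2.6}(i), we may also suppose that $G^j\to G_t\subset V_1$.

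{\it Step 1. The John property forces $G_t$ to be large.} The constants $\theta,c_1,c_2,c_3$ in this step may depend on $M$, but not on $r,t,j$. By (b) and Lemmas \ref{l2.4} and \ref{l2.5}(ii), there is $\theta\in(0,1)$ such that
$$G^j\cap B(y_j,2t)\cap\{\delta_{E_j}\ge\theta t\}$$
has measure comparable to $\mu_j(B(y_j,t))$. Put $c_1\equiv\theta/(3C_J)$. By a covering argument, this set contains a point $z_j$ such that $G^j$ fills a proportion at least $2c_2$ of $B(z_j,c_1t)$, where $0<c_2\le1/2$.

Let $\gamma_j$ be the John curve for $E_j$ in $B(z_j,r)$. Then
$$\delta_{E_j}(\gamma_j(s))\ge\max\{s/C_J,\ \theta t-s\}\ge c_1(s+t).$$
A subsequence converges to a $1$-Lipschitz curve $\gamma:[0,\ell]\to Y$ with $\ell\le r/2$. The balls
$$B_s\equiv B(\gamma(s),c_1(s+t))\subset B(y,3(s+t))$$
and the ball $B(\gamma(\ell),r/C_J)$ lie in $V_2\cup G_t$ up to null sets. They are therefore disjoint from $\partial^*V_3$, and hence from $T$. In particular $\ell+2t\ge d(\gamma(\ell),y)\ge r/C_J$.

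The function $s\mapsto\mu(V_1\cap B_s)/\mu(B_s)$ is continuous and is at least $2c_2$ at $s=0$. If it took the value $c_2$, then \eqref{e2.2} would give
$$h(y,\tau)\ls P_{V_1}(B_s)\le P_{V_1}(B(y,\tau)\setminus T),\qquad\tau=3(s+t)\le3r,$$
with a constant independent of $r$ and $t$. We choose $r$ so small that \eqref{e3.7} excludes this. Since $V_1\cap B_s$ and $G_t\cap B_s$ agree up to a null set, we conclude that
\begin{equation}\label{e3.9}
\mu(G_t\cap B(y,\tau))\ge c_3\mu(B(y,\tau))\qquad\text{for }3t\le\tau\le r/C_J.
\end{equation}

{\it Step 2. Letting $t\to0$.} By (c) and Lemma \ref{l2.6}(i), the perimeters $P(G_t)$ are bounded. So along a sequence $t\to0$, the sets $G_t$ converge in $L^1_{\rm loc}$ to a set $G_0\subset V_1$ of finite perimeter. By \eqref{e3.9}, $G_0$ has positive lower density at $y$. By (b), (c) applied to annuli, and lower semicontinuity,
\begin{equation}\label{e3.10}
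\mu(G_0)\ls\frac{h_0}M,\qquad P_{G_0}(B(y,\tau)\setminus\{y\})\ls\sigma(\overline B(y,\tau)\setminus\{y\})+\frac{h_0}M
\end{equation}
for all $\tau>0$, with constants independent of $M$. If $h_0=0$, this is already a contradiction.

{\it Step 3. The case $h_0>0$.} Now $\ch(\{y\})>0$ by \eqref{e3.8}. Consider families $A_1,\dots,A_k$ of disjoint subsets of $V_1$, each with finite perimeter and positive upper density at $y$. By Lemma \ref{l2.1}, each $A_i$ has lower density at least $\beta$ at $y$, so $k\le1/\beta$. Fix a family with $k$ maximal; it does not depend on $M$.

By maximality, $G_0\setminus\bigcup_iA_i$ has density zero at $y$. So some $A_i\cap G_0$ has positive upper density there. By maximality again, $D\equiv A_i\setminus G_0$ has density zero at $y$, whence $P_D(\{y\})=0$.

Fix $\tau$ so small that $V_2$ and every $A_i$ fill a proportion at least $\beta/2$ of $B(y,\tau)$, and that $h(y,\tau)\gs h_0$. For large $M$, \eqref{e3.10} shows that $D$ fills a proportion at least $\beta/4$ of this ball. By \eqref{e2.2} and \eqref{e3.10},
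$$h_0\ls P_D(B(y,\tau))\ls\Big(\sigma+\sum_iP_{A_i}\Big)(\overline B(y,\tau)\setminus\{y\})+\frac{h_0}M.$$
Letting $M\to\infty$ and then $\tau\to0$ gives $h_0=0$. This contradiction completes the proof of Theorem \ref{t1.1}.
\end{proof}

The proof of Lemma \ref{l3.1} regularizes sets by minimizing a modified perimeter, a device also used in \cite{ds}. It compares the minimizer with partitions in which part of one phase is handed to another, as in \cite{tc}.

\begin{proof}[Proof of Lemma \ref{l3.1}]
Take disjoint $U_1,U_2,U_3\subset Y$ that violate two-sidedness. Intersect $U_1$ and $U_2$ with a large ball of finite perimeter, and replace $U_3$ by the complement of their union. The set $T_0\equiv\bigcap_i\partial^*U_i$ still has positive $\ch$-measure.

Let $m$ be the infimum of $\liminf_j\sum_iP(U_i^j)$ over all subsequences and all partitions of $X_j$ with $U^j_i\to U_i$. By Lemma \ref{l2.6}(ii), $m<\infty$. Weak convergence of Radon measures on $Z$ is metrizable, so a diagonal argument gives a subsequence and such partitions with $\sum_iP(U_i^j)\to m$.

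For $\Lambda\ge1$, let $V^{j,\Lambda}$ minimize
$$\sum_{i=1}^3\Big[P(V_i)+\frac14P(V_i\triangle U_i^j)+\Lambda\mu_j(V_i\triangle U_i^j)\Big]$$
over the partitions of $X_j$. It exists by compactness and lower semicontinuity, and the minimum is at most $\sum_iP(U_i^j)$.

We check \eqref{e3.6} for $V=V^{j,\Lambda}$, say with $i=1$ and $0\le\phi\le1$. Write $P_i\equiv P_{V_i}$ and $D_s\equiv V_1\cap\{\phi>s\}$. Moving $D_s$ from $V_1$ to $V_2$ gives
$$P(V_1)+P(V_2)\le P(V_1\setminus D_s)+P(V_2\cup D_s)+\tfrac12P(D_s)+2\Lambda\mu_j(D_s).$$
Integrate over $s\in(0,1)$. Apply the coarea formula and \eqref{e2.1} to the functions $(1-\phi)\chi_{V_1}$, $(1-\phi)\chi_{V_2}+\phi\chi_{X_j\setminus V_3}$ and $\phi\chi_{V_1}$. The result is
$$\frac12\int\phi\,dP_1+\int\phi\,dP_2-\int\phi\,dP_3\le\int_{V_1}\Big(\frac52\lip\phi+2\Lambda\phi\Big)d\mu_j.$$
Adding the same inequality with $2$ and $3$ interchanged gives \eqref{e3.6}.

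If $\Lambda_j\to\infty$, then $V_i^{j,\Lambda_j}\to U_i$. So $\liminf_j\sum_iP(V_i^{j,\Lambda_j})\ge m$, and hence $\sum_iP(V_i^{j,\Lambda_j}\triangle U_i^j)\to0$. It follows that for every $\ez>0$ there is a fixed $\Lambda$ with $\sum_iP(V_i^{j,\Lambda}\triangle U_i^j)<\ez$ for infinitely many $j$. By Lemma \ref{l2.6}(i), a subsequence of these partitions converges to a partition $(V_1,V_2,V_3)$ of $Y$ with $\sum_iP(V_i\triangle U_i)\ls\ez$. Finally,
$$T\supset T_0\setminus\bigcup_i\partial^*(V_i\triangle U_i).$$
So Lemma \ref{l2.1} gives $\ch(T)\ge\ch(T_0)-C\ez>0$ for small $\ez$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3.2}]
Write $P_i\equiv P_{V_i}$. Since $P_1\le P_2+P_3$, we have $P_1\le P_1\wedge P_2+P_1\wedge P_3$. By symmetry we may assume that $\nu\equiv(P_1\wedge P_2)|_B$ has mass at least $c_0h/2$. Let $w\equiv1$ on $3B\setminus2B$ and $w\equiv M$ elsewhere. For compactly supported Lipschitz $0\le f\le1$, put
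\begin{align*}
J(f)\equiv{}&10\int_{V_1}w(\lip f+\Lambda f)\,d\mu\\
&+\int(1-f)\,dP_2+\int f\,dP_3+M\int(1-f)\,d\nu.
\end{align*}

There is a minimizing sequence $f_k$ with $\mu(\{0<f_k<1\})\to0$. Indeed, given $f$, consider the $n$ functions $\min\{1,(nf-l)_+\}$, $0\le l<n$. The mean of their $J$-values is at most $J(f)$. The sets on which they lie strictly between $0$ and $1$ are disjoint. So one of them, say $g$, satisfies
$$J(g)+\mu(\{0<g<1\})\le J(f)+\mu(\supp f)/n.$$

By \eqref{e3.6}, $P_3(3B)\ls h$. Since $M\Lambda t\le1$, the function $\zeta_{2t,3t}$ centered at $y$ shows that $\inf J\le P(V_2)+Ch$. On the other hand, $P_2\le P_1+P_3$ and \eqref{e3.6} give
$$\int f\,dP_2\le\int f\,dP_3+5\int_{V_1}(\lip f+\Lambda f)\,d\mu.$$
Hence, for large $k$,
\begin{equation}\label{e3.11}
\int_{V_1}w(\lip f_k+\Lambda f_k)\,d\mu+M\int(1-f_k)\,d\nu\ls h.
\end{equation}
By \eqref{e2.1}, $|D(f_k\chi_{V_1})|\le P_1+(\lip f_k)\mu|_{V_1}$. So along a subsequence $f_k\chi_{V_1}\to\chi_G$ in $L^1_{\rm loc}$ for some $G\subset V_1$, and \eqref{e3.11} gives (c). It also gives $\mu(G)\ls\mu(3B)+h/M\ls h/M$.

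Next apply \eqref{e3.6} with $i=1$ to $\zeta_{t,2t}f_k$. By \eqref{e3.11},
$$\frac{c_0h}2-\frac{Ch}M\le\int f_k\,d\nu\le\frac{Ch}M+\frac5t\int_{V_1\cap2B}f_k\,d\mu.$$
If $M_0$ is large, this proves the remaining part of (b).

To prove (a), put $E\equiv V_2\cup G$. The functions $(1-f_k)\chi_{V_2}+f_k\chi_{X\setminus V_3}$ converge to $\chi_E$. By \eqref{e2.1}, their variation measures are at most
$$\lambda_k\equiv(1-f_k)P_2+f_kP_3+(\lip f_k)\,\mu|_{V_1}.$$
Let $0\le\phi\le1$ be Lipschitz with compact support. The inequality $J(f_k)\le J((1-\phi)f_k)+o(1)$, together with $\nu\le P_2$, gives
$$\int\phi\,d\lambda_k\le10M\int_{V_1}f_k\lip\phi\,d\mu+(M+1)\int\phi\,dP_2+o(1).$$
Likewise, $J(f_k)\le J(f_k+\phi(1-f_k))+o(1)$ gives
$$\int\phi\,d\lambda_k\le10M\int_{V_1}(1-f_k)(\lip\phi+\Lambda\phi)\,d\mu+\int\phi\,dP_3+o(1).$$
Let $k\to\infty$ and use \eqref{e3.6} for $V_2$ and $V_3$. For both $F=E$ and $F=X\setminus E$, we obtain
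\begin{equation}\label{e3.12}
\int\phi\,dP_E\le10M\int_F(\lip\phi+\Lambda\phi)\,d\mu.
\end{equation}
If $\phi$ is supported in a ball of radius $r_1=c/(M\Lambda)$ with $c$ small, then \eqref{e2.3} and \eqref{e2.1} give
$$10M\Lambda\int_F\phi\,d\mu\le\frac12\int\phi\,dP_E+\frac12\int_F\lip\phi\,d\mu.$$
Thus \eqref{e3.12} implies \eqref{e2.4} with $K=20M+1$, and (a) follows from Lemma \ref{l2.2}.
\end{proof}

\section{Proofs of Theorems \ref{t1.2} and \ref{t1.3}}\label{s4}

\begin{proof}[Proof of Theorem \ref{t1.2}]
In three copies of the strip $\{(a,b):|a|\le1\}$, take
$$H_1\equiv\{-a^2\le b\le1\},\quad H_2\equiv\{-1\le b\le0\},\quad H_3\equiv\{-a^4\le b\le1\}.$$
For each $a$, identify $(a,-a^2)\in H_1$, $(a,0)\in H_2$ and $(a,-a^4)\in H_3$, and call this point $e(a)$. Give the resulting space $X$ the length metric. Let $\mu$ be the area on $H_1$ and $H_3$, and twice the area on $H_2$. Then $X$ is bi-Lipschitz equivalent to three rectangles glued along a common side. Any two of these form a rectangle, so the Euclidean Poincar\'e inequality shows that $X$ is an Ahlfors $2$-regular PI space.

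Let $E$ be $X$ with the parts $\{b\ge0\}$ of $H_1$ and $H_3$ removed. It is a domain, and $\partial E$ consists of the segments $\{b=0\}$ of $H_1$ and $H_3$. Approximate $1-\chi_E$ by the function equal to $\min\{1,b_+/s\}$ on $H_1\cup H_3$ and to $0$ on $H_2$. This shows that $P_E$ is at most the length measure on the two segments.

Let $\Omega$ be $X$ without the edges $\{b=1\}$ of $H_1,H_3$ and $\{b=-1\}$ of $H_2$. Let $f\ge0$ be Lipschitz with compact support in $\Omega$. Integrating $\partial f/\partial b$ upward from the two segments gives $\int f\,dP_E\le\int_{X\setminus E}\lip f\,d\mu$. Integrating downward, through $e(a)$ and into $H_2$, uses each vertical segment of $H_2$ twice and gives $\int f\,dP_E\le\int_E\lip f\,d\mu$. By Lemma \ref{l2.2}, $E$ is $1$-quasiminimal in $\Omega$.

Suppose that $E$ is a local John domain with constant $C$. For small $\ez$, take $z=e(0)\in\partial E$, $r=2\ez$ and the starting point $(\ez,-\ez^2/2)\in H_1$. The John curve has length at most $2C^2\ez$, so $|a|\ls\ez$ along it. On $E\cap H_1$ we have $\delta_E\le a^2$. To reach depth $r/C$, the curve must therefore leave $H_1$ through some $e(a)$. This takes length at least $\ez^2/5$, whereas $\delta_E(e(a))\le a^4\ls\ez^4$. The John condition fails as $\ez\to0$.
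\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
(i) A Carnot group $\mathbb G$ is a PI space \cite{hk}, and its perimeter is the usual horizontal perimeter \cite{m}. By translations and dilations, its only weak tangent is $\mathbb G$ itself. So it suffices to show that $\mathbb G$ is two-sided. The argument uses the cone property of sets with constant normal; compare \cite{bl}, and \cite{asc} for the related locality of the normal.

We use the blow-up theorem of \cite{fssc}, in the form valid in every step; see also \cite{akl}. Let $U$ have locally finite perimeter. Then for $P_U$-almost every $y$ there is a horizontal unit vector $\nu$ with the following property. Every sequence of blow-ups of $U$ at $y$ has a subsequence converging in $L^1_{\rm loc}$ to a set $F$ such that $\xi\chi_F=\langle\xi,\nu\rangle P_F$ for all left-invariant horizontal fields $\xi$. In particular, if $\langle\xi,\nu\rangle\ge0$, then $F\exp(\xi)\subset F$ up to a null set.

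Suppose that $\mathbb G$ is not two-sided. By Lemma \ref{l2.1}, a simultaneous blow-up gives essentially disjoint sets $F_1,F_2,F_3$ of this kind, with normals $\nu_1,\nu_2,\nu_3$. Each has positive measure in every neighborhood of the identity. Three unit vectors cannot be pairwise opposite, so we may assume $\nu_1\ne-\nu_2$. The cone of horizontal $\xi$ with $\langle\xi,\nu_1\rangle>0$ and $\langle\xi,\nu_2\rangle>0$ is then open and nonempty, and hence generates the Lie algebra. By Krener's theorem \cite[Theorem 8.1]{as}, the semigroup generated by the exponentials of these $\xi$ contains a nonempty open set $O$.

For $i=1,2$ and $g\in O$, the set $F_ig\setminus F_i$ is null. By Fubini's theorem, $pO\setminus F_i$ is null for almost every $p\in F_i$. Letting such $p$ tend to the identity, we see that $O\setminus F_i$ is null for both $i=1$ and $i=2$. This contradicts disjointness.

(ii) These spaces satisfy \eqref{e1.1} with a constant depending only on $\kappa$ and $N$, by the Bishop--Gromov inequality and \cite{ra,hk}. Their weak tangents are ${\rm RCD}(0,N)$ spaces \cite{gms}. In such a space, at almost every point with respect to the perimeter of a set, all blow-ups of that set are Euclidean half-spaces \cite{bps}. So the set has density $1/2$ there. Three disjoint sets cannot all have density $1/2$ at one point. By Lemma \ref{l2.1}, the weak tangents are two-sided, and Theorem \ref{t1.1} applies.
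\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.1}]
(i) There is $r>0$ such that every point of $E$ is joined to the compact set $A\equiv\{\delta_E\ge r/C_J\}$ by a $C_J$-John curve of length at most $r/2$. Cover $A$ by finitely many balls of radius $r/(2C_J)$ centered in $A$. These balls are connected subsets of $E$, so $E$ has finitely many components. In each component, join the centers of the balls to one fixed point by rectifiable curves. Concatenation gives John curves to that point with a uniform constant.

(ii) Let $Q$ be the homogeneous dimension. By dilation, an isoperimetric set $E$ minimizes $P(F)/\mu(F)^{1-1/Q}$ among sets with $0<\mu(F)<\infty$. Hence $P(E)\le P(F)+\Lambda\mu(E\triangle F)$ with $\Lambda=P(E)/\mu(E)$. If $E\triangle F\Subset O\Subset B(x,r)$ and $r$ is small, then \eqref{e2.3} gives
$$P_E(O)\le P_F(O)+\tfrac12[P_E(O)+P_F(O)].$$
So $E$ is $3$-quasiminimal in all balls of a fixed radius. It is bounded, by Lemma \ref{l2.4} and $\mu(E)<\infty$.

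By (i), it remains to show that $E$ is connected. Let $W$ be a component and $W'\equiv E\setminus W$. Both have finite perimeter by Lemma \ref{l2.5}(iii). Their boundaries lie in $\partial E=\partial^*(\mathbb G\setminus E)$, so two-sidedness shows that $P_W$ and $P_{W'}$ are mutually singular. In $\mathbb G$, the perimeter is the total variation of the horizontal gradient. Therefore $P(E)=P(W)+P(W')$, and minimality gives
$$\mu(E)^{1-1/Q}\ge\mu(W)^{1-1/Q}+\mu(W')^{1-1/Q}$$
if $W'\ne\emptyset$. This is impossible, so $E=W$.
\end{proof}

\end{document}
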